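# Exact Periodic Orbit Expansion with Creeping Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral determinant of smooth, strictly convex hard scatterers in the plane, under the no-eclipse condition, is written as an exact cycle expansion with one term for each periodic orbit made of reflections and creeping arcs. The expansion converges in a domain containing the real axis and the nearby resonances, and it factors exactly into a geometrical and a diffractive determinant. Each term is proved to approach its weight in the geometrical theory of diffraction, with relative error $O(|k|^{-1/4})$, in every sector away from the real axis.

---

Gutzwiller's trace formula [1], organized as a cycle expansion [2], computes the resonances of an open billiard from its reflected periodic rays. Vattay, Wirzba and Rosenqvist [3] added the rays which creep along the walls, weighted by Keller's geometrical theory of diffraction (GTD) [4]. They wrote the spectral determinant as a formal product $\Delta_G\Delta_D$ and applied it to two disks, and later to three [5]. For circular disks, Wirzba [6] recovered these weights from the exact multiple scattering determinant by Watson transformations and saddle point approximations, without error bounds.

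The rigorous results known to us treat the two ingredients separately. Creeping waves have been justified for one convex obstacle, at real wave number [7] and for the heat equation [8]. For several obstacles the theorems concern reflected orbits. They give the resonances of two convex bodies in strips and logarithmic regions [9], and the leading term of $\ln\Delta$ in sectors [10]. Creeping orbits are smaller than every power of $1/k$ and are lost in the errors of these theorems. For the same reason, the product $\Delta_G\Delta_D$ has no precise meaning until $\Delta_G$ is defined beyond all orders in $\hbar$.

In this paper we make the theory of Ref. [3] exact, for obstacles of general convex shape. First we split the Green's function of one obstacle by winding number, and prove Keller's formula for each part at complex $k$ (statement I). Then we attach an exact weight to every periodic orbit and prove its GTD limit (II). Finally we show that these weights sum to the quantum determinant, also in the resonance region (III). We borrow the covering surface from Sommerfeld and Friedlander [11], the parabolic equation from Fock [12], and the idea of a transfer operator between sections from Bogomolny [13].

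We set $\hbar=2m=1$, $E=k^2$, $\kappa=-ik=\lambda e^{i\theta}$ and $P=-\nabla^2+\kappa^2$. Green's functions are kernels of $P^{-1}$, so their sign is opposite to that in Ref. [3]. The free one is $G_0=K_0(\kappa|q-q'|)/2\pi$. The obstacles $O_1,\dots,O_N$ are disjoint and convex, have $C^\infty$ walls of positive curvature $1/\rho$, and carry Dirichlet conditions. The *no-eclipse condition* says that none of them meets the convex hull of two others. A *sector* means $|\theta|\le\theta_0<\pi/2$, $\lambda\to\infty$. The letters $c,C$ denote positive constants.

We begin with one obstacle $O$. Let $X$ be the universal cover of its exterior, $g$ one counterclockwise turn, $d$ the geodesic distance and $\tilde G$ the Dirichlet Green's function of $X$. If $\psi$ is real and $|\nabla\psi|\le\operatorname{Re}\kappa-\eta$, integration by parts gives Agmon's estimate [14],

$$\operatorname{Re}\,e^{-i\theta}\!\int e^{2\psi}\bar uPu\ \ge\ \lambda\eta\|e^\psi u\|^2 .$$

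With elliptic regularity on balls of radius $1/\lambda$, it yields $|\tilde G|\le C\lambda^Ce^{-(\operatorname{Re}\kappa-\eta)d}$ for $d\ge c$ and $\operatorname{Re}\kappa\ge2\eta$. Here $\eta>0$ is arbitrary but fixed.

Choose a unit vector $b$ and let $O'=O+\mathbb R_+b$. The complement of this convex set is simply connected, and we regard it as one sheet of $X$. On this sheet the method of images splits the Green's function of $O$:

$$G_O-G_0=\sum_{n\in\mathbb Z}S^n,\qquad S^0=\tilde G(q,q')-G_0(q,q'),\qquad S^n=\tilde G(g^nq,q')\quad(n\ne0).\tag{1}$$

Put $d_n=d(g^nq,q')$ for $n\neq0$, and $d_0=\min_{z\in O'}(|q-z|+|z-q'|)$. Then $d_n\ge d_0$ and $d_n\ge c|n|$. At distance at least $c$ from $O'$,

$$|S^n(q,q')|\le C\lambda^Ce^{-(\operatorname{Re}\kappa-\eta)d_n(q,q')},\tag{2}$$

and likewise for all derivatives. For $n=0$ this follows from the identity $S^0=-\tilde G[P,\xi]G_0$, where $\xi$ rises from 0 to 1 within a distance $c/\lambda$ of $O'$.

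**(I)** *Let $d_n$ be realized by a ray with straight legs $\ell',\ell>0$. For $n=0$, suppose that it is reflected from $O$ at an angle of incidence $\omega<\pi/2$, at a point whose outer normal has negative product with $b$. For $n\ne0$, suppose that it contains a creeping arc of positive length. Then in any sector, locally uniformly in $q,q'$,*

$$S^0=-\frac{e^{-\kappa d_0}}{\sqrt{8\pi\kappa R}}\,[1+O(\lambda^{-1})],\qquad R=\ell+\ell'+\frac{2\ell\ell'}{\rho\cos\omega},\tag{3}$$

$$S^n=\frac{DD'\,e^{-\kappa d_n-\int\alpha\,ds}}{8\pi\kappa\sqrt{\ell\ell'}}\,[1+O(\lambda^{-1/4})].\tag{4}$$

*The integral runs over the arc, $D$ and $D'$ are evaluated at its ends, and*

$$D=\frac{2^{1/3}(\kappa\rho)^{1/6}}{\mathrm{Ai}'(-a_1)},\qquad\alpha=a_1\Big(\frac{\kappa}{2\rho^2}\Big)^{1/3},$$

*where $-a_1$ is the first zero of the standard Airy function.*

To prove (3), construct the reflected WKB wave to a high order $M$ and cut it off to a thin tube around the reflected leg. Its difference from $S^0(\cdot,q')$ has a source, and boundary values on $\partial O'$, bounded by $\lambda^Ce^{-(\operatorname{Re}\kappa-\eta)d_0(z,q')}$. Near the leg there is an extra factor $\lambda^{-M}$. Now $d_0(z,q')+|z-q|\ge d_0(q,q')$, with equality only on the leg. Agmon's estimate outside $O'$, with $\psi=-(\operatorname{Re}\kappa-\eta)|z-q|$, therefore bounds the difference at $q$ by $\lambda^{C-M}|e^{-\kappa d_0}|$. This proves (3).

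The proof of (4) is longer, since its error must be small compared with $e^{-\int\alpha}$. It consists of a weighted energy inequality, an approximate solution, and a reciprocity argument.

Let $t$ be the arclength on $\partial X$, increasing along the ray and zero at the exit point. Let $y$ be the distance from $\partial X$. The metric is $h^2dt^2+dy^2$ with $h=1+y/\rho(t)$. Put $s=t$ for $t\le0$. For $t\ge0$, let $s$ be the Cartesian coordinate along the outgoing leg, up to the place where the normal of $\partial X$ is parallel to that leg. Beyond this place continue $s$ as $\mathrm{const}+y$. Then $\sigma=|\nabla s|^2$ equals $h^{-2}$ for $s<0$ and 1 for $s>0$.

In a tube of small width $\delta$ around the outgoing leg, $y$ will denote the transverse Cartesian coordinate and $h=1$. The wall there is $y=-y_0(s)$, with $y_0=s^2/2\rho(0)+O(s^3)$. Set $\alpha=0$ for $s>0$, and define

$$\Phi=\kappa s+\int_0^s\alpha,\qquad\Gamma=2\kappa\,e^\Phi P^{-1}e^{-\Phi},\qquad\varphi=\frac{\beta^{1/2}\mathrm{Ai}(\beta y-a_1)}{\mathrm{Ai}'(-a_1)},\qquad\beta=\Big(\frac{2\kappa^2}{\rho}\Big)^{1/3}.$$

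The creeping mode $\varphi$ satisfies $\int_0^\infty\varphi^2dy=1$. All functions built from Airy functions are cut off smoothly in $\delta/4<|y|<\delta/2$. This causes errors $O(e^{-c\lambda})$, which we do not display.

Fix an interval $W=[s_-,s_+]$ containing the arc and the outgoing leg in its interior. Let $r(s)$ be the distance from $s$ to $\{0\}\cup(\mathbb R\setminus W)$. With a large constant $K$, put

$$\vartheta=K\Big[1+\frac{\lambda^{1/3}}{(1+\lambda^{1/3}r)^2}\Big],\qquad\Theta=\int_{s_-}^s\vartheta,\qquad\Psi=\Phi-\Theta .$$

Let $\zeta=\min(1,\lambda^{1/3}r)$ for $s<0$, and $\zeta=0$ for $s>0$. The function $\Theta$ is bounded on $W$. Wherever $s<0$ and $\zeta<1$, we have $\vartheta\ge K\lambda^{1/3}/4$. Writing $\dot v=\nabla s\cdot\nabla v$, the form of $e^{-i\theta}e^\Psi Pe^{-\Psi}$ is

$$\mathcal B(v,u)=e^{-i\theta}\int_X\big[\nabla v\cdot\nabla\bar u+\Psi'(\bar u\dot v-v\dot{\bar u})+(\kappa^2-\sigma\Psi'^2)v\bar u\big].$$

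On the arc its transverse part is, to leading order, $|\beta|^2A$. In the variable $x=|\beta|y$,

$$A=-e^{-i\theta}\partial_x^2+e^{i\theta}x-e^{i\theta/3}a_1,$$

with a Dirichlet condition at $x=0$. This operator is sectorial and has compact resolvent. Its eigenvalues are $e^{i\theta/3}(a_l-a_1)$, where $-a_l$ are the Airy zeros. For $\theta\neq0$ it is not normal, so $\operatorname{Re}\mathcal B(v,v)$ alone would give too weak an attenuation. We repair this with a Lyapunov operator.

Let $\Pi u=\varphi\int\varphi u\,dy$ be the projection on the kernel of $A$, let $\Pi'=1-\Pi$, and let $\|u\|_A^2=\int|u_x|^2+(1+x)|u|^2$. The analytic semigroup $e^{-tA}\Pi'$ decays exponentially. Hence

$$Y=\int_0^\infty(e^{-tA}\Pi')^\dagger(e^{-tA}\Pi')\,dt$$

is nonnegative, maps $L^2$ boundedly into the form domain, and satisfies $2\operatorname{Re}\langle Au,Yu\rangle=\|\Pi'u\|^2$. Also $\operatorname{Re}\langle Au,u\rangle\ge c\|u\|_A^2-C\|u\|^2$. For large $C_0$, the operator $1+T=\Pi^\dagger\Pi+\Pi'^\dagger(1+C_0Y)\Pi'$ therefore obeys

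$$1+T\ge\tfrac12,\qquad\operatorname{Re}\langle Au,(1+T)u\rangle\ge c\|\Pi'u\|_A^2 .\tag{5}$$

The form domain is compactly embedded in $L^2$. So $Y$ is approximated, in the operator norm of the form domain, by its compressions to finitely many eigenfunctions of $-\partial_x^2+x$. We replace $Y$ by such a compression, and (5) persists. The kernel of the Hermitian operator $T$ is then a finite sum of products of Airy functions vanishing at $x=0$. We let $T$ act on each cross-section $s=\mathrm{const}<0$, through $x=|\beta(s)|y$. Its $s$-derivative is bounded. By continuity, all constants are uniform in $|\theta|\le\theta_0$.

We claim that for small $\delta$, then large $K$, then large $\lambda$, every $v\in H_0^1(X)$ satisfies

$$\operatorname{Re}\mathcal B(v,\hat v)\ge c\,\mathcal N^2,\qquad\hat v=v+\zeta Tv,\tag{6}$$

$$\mathcal N^2=\int_X(\lambda\vartheta|v|^2+|\dot v|^2)+\lambda^{4/3}\int_{\zeta=1}|v-\Pi v|^2 .$$

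Indeed, inserting $\Psi'=\kappa+\alpha-\vartheta$ gives

$$\operatorname{Re}\mathcal B(v,v)=\int_X\Big[\cos\theta\,\big(|\nabla v|^2+\lambda^2(1-\sigma)|v|^2\big)+2\lambda\sigma(\vartheta-\operatorname{Re}\alpha)|v|^2\Big]+O(\lambda^{-1/6})\mathcal N^2,\tag{7}$$

$$\operatorname{Re}\mathcal B(v,\zeta Tv)=\int\zeta\Big[\cos\theta\,\langle v_s,Tv_s\rangle+2\lambda\vartheta\langle v,Tv\rangle+|\beta|^2\operatorname{Re}\langle Av,Tv\rangle\Big]ds+O(K^{-1}+\lambda^{-1/6})\mathcal N^2 .\tag{8}$$

In (8) we replaced $h$ by 1 and $1-\sigma$ by $2y/\rho$, using $y\sim\lambda^{-2/3}$ on the range of $T$. Because $T$ is Hermitian, the large first order term reduces to $-\lambda\int\langle v,(\zeta T)_sv\rangle ds$. This is the error $O(K^{-1})\mathcal N^2$, and its constant does not depend on $K$.

Now add (7) and (8). For $s>0$ the integrand is positive as required. For $s<0$, use a partition $\xi_1(y)^2+\xi_2(y)^2=1$, with $\xi_1$ supported in $y\le\delta$ and $\xi_2$ in $y\ge\delta/2$. This costs $O(\|v\|^2)$. On $\xi_2v$ the term $\lambda^2(1-\sigma)$ dominates all negative terms. On $\xi_1v$, which we again call $v$, the terms containing $v_s$ and $\vartheta$ are positive because $1+\zeta T\ge\frac12$.

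Where $\zeta<1$, the remaining terms are at least $-C\lambda^{4/3}\|v\|^2$, and $\lambda\vartheta$ absorbs them. Where $\zeta=1$, they are at least

$$|\beta|^2\operatorname{Re}\langle Av,(1+T)v\rangle-C\lambda^2\|yv\|^2 .$$

Since $\lambda^2\|yv\|^2\le C\lambda^{2/3}\|v\|^2+C\delta\lambda^{4/3}\|\Pi'v\|_A^2$, inequality (5) completes the proof of (6).

Two properties of $\hat v$ follow from its definition. First, $\int(\lambda\vartheta|\hat v|^2+|\dot{\hat v}|^2)\le C\mathcal N^2$. Second, on each cross-section with $\zeta=1$, the complex conjugate of $\hat v$ is a multiple of $\varphi$, up to a remainder whose total norm is at most $C\lambda^{-2/3}\mathcal N$.

Next we construct an approximate solution $V$. On the arc, $e^\Phi Pe^{-\Phi}$ is approximately $2\kappa\partial_s+\mathcal L$, with $\mathcal L=-\partial_y^2+2\kappa^2y/\rho-2\kappa\alpha$. We have

$$\mathcal L\varphi=0,\qquad\mathcal L(y^2\varphi)=-4(y\partial_y+\tfrac12)\varphi,\qquad\varphi_s=-\frac{\rho'}{3\rho}(y\partial_y+\tfrac12)\varphi .$$

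For $s<0$ we therefore take $V=(1-\zeta\kappa\rho'y^2/6\rho)\varphi$. Its correction term cancels $2\kappa\varphi_s$ where $\zeta=1$. For $s>0$ we start from

$$F=\frac{\beta^{1/2}}{\mathrm{Ai}'(-a_1)}\,e^{z\tau-\tau^3/3}\mathrm{Ai}(z),\qquad\tau=\frac{\beta^2s}{2\kappa},\qquad z=\beta y+\tau^2-a_1,$$

with $\beta=\beta(0)$. This function solves $2\kappa F_s=F_{yy}$, equals $\varphi$ at $s=0$, and vanishes on the parabola $y=-s^2/2\rho(0)$.

Put $p=|z+a_1|^{1/2}$. Above the parabola, the Airy asymptotics and the identity $z\tau-\frac13\tau^3-\frac23z^{3/2}=-\frac13(\sqrt z-\tau)^2(2\sqrt z+\tau)$ give

$$|\partial_\tau^jF|\le C\lambda^{1/3}(1+|\tau|)^{-j}(1+p)^{-1/2}e^{-c(p-|\tau|)^2(p+|\tau|)},\qquad j\le2 .$$

Thus the cross-sectional norm of $\partial_\tau^jF$ is $O((1+|\tau|)^{-j-1/4})$. At the point $q$, where $s=\ell$ and $y=0$, the same asymptotics gives

$$F(q)=\frac{\sqrt{2\kappa}\,D}{\sqrt{8\pi\kappa\ell}}\,[1+O(\lambda^{-1/3})],\qquad|F(q)|\asymp\lambda^{1/6}.\tag{9}$$

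Within the tube, the wall differs from the parabola by $O(s^3)$. Between the two curves $F=O(e^{-c|\tau|^3})$, if $\delta$ is small. We obtain $V$ for $s>0$ by subtracting $F(s,-y_0)\,\xi(\lambda^{2/3}(y+y_0))$, where $\xi$ is a bump function with $\xi(0)=1$. This wall correction has cross-sectional norm $O(\lambda^{-1/3}e^{-c|\tau|^3})$. Each $y$-derivative of it costs $\lambda^{2/3}$, and an $s$-derivative costs $\lambda^{1/3}$. Finally we cut $V$ off smoothly in $s_+<s<s_++1$.

Call a wedge $\{t\in I\}$ a *collar* if $I$ is a closed interval inside the arc. Let $f$ be supported in a collar. Write $f=\mu'(s)\varphi+f_\perp$, where $\int f_\perp\varphi\,h\,dy=0$ for each $s$, and $\mu=0$ before the collar. After the collar, $\mu=\int f\varphi+O(\lambda^{-2/3})\|f\|$. We show that, on the part of $W$ after the collar,

$$\Big\|\Gamma f-V\!\int f\varphi\Big\|\le C\big(\lambda^{-1/3}\|f\|+\lambda^{-1/6}\|f_\perp\|\big).\tag{10}$$

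Take $\|f\|=1$ and insert $\mu V$ in the weak form of $e^\Phi Pe^{-\Phi}$. Keep the term with two $s$-derivatives in weak form, and integrate the others by parts. Besides the source $2\kappa\mu'\varphi$, three residuals remain.

(a) The term with two $s$-derivatives, in which $\|(\mu V)_s\|=O(\lambda^{1/6})$ by the bounds on $F$.

(b) A line term on $s=0$ of norm $O(\lambda^{1/3})$, caused by the jumps of $h$ and $\alpha$.

(c) A function of cross-sectional norm $O(\lambda^{2/3}(\vartheta+|\mu'|))$. The terms neglected on the arc, such as $\lambda^2y^2V$, $\alpha^2V$ and $yV_{yy}$, are $O(\lambda^{2/3})$. The uncancelled part of $2\kappa\varphi_s$, the term with $\zeta'$ and the final cutoff are $O(\lambda)$, and occur only where $\vartheta\ge K\lambda^{1/3}/4$. The wall correction contributes $O(\lambda e^{-c|\tau|^3})$.

Apply (6) to $v=e^{-\Theta}(\Gamma f-\mu V)$. This function lies in $H_0^1(X)$ by Agmon's estimate, since $\operatorname{Re}\Psi'\le\operatorname{Re}\kappa-1$ outside $W$. Each residual, tested against $e^{-\Theta}\hat v$, is $O(\lambda^{1/6})\mathcal N$. For (a) this is the Cauchy–Schwarz inequality. For (b), the trace inequality on an interval of length $\lambda^{-1/3}$ bounds $\hat v|_{s=0}$ by $C\lambda^{-1/6}\mathcal N$. For (c) we use $\int_{s_-}^\infty\vartheta e^{-2\Theta}ds=\frac12$.

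By the second property of $\hat v$, the remaining source $2\kappa f_\perp$ contributes $O(\lambda^{1/3})\|f_\perp\|\mathcal N$. Thus $\mathcal N\le C(\lambda^{1/6}+\lambda^{1/3}\|f_\perp\|)$. Since $\lambda^{1/2}\|v\|\le\mathcal N$, we obtain (10).

To evaluate at $q$, use Green's formula with a cutoff in a small fixed disk around $q$. The function $e^{\kappa(\ell-s)}G_0(q,\cdot)$ has norm $O(\lambda^{-3/4})$ there, and away from $q$ its gradient has norm $O(\lambda^{1/4})$. Hence

$$|v(q)|\le C\lambda^{1/4}\|v\|+C\lambda^{-3/4}\|e^\Phi Pe^{-\Phi}v\|$$

for any $v$, with norms taken in the disk. The residual of $F$ is $-F_{ss}$, whose norm is at most $C\lambda^{2/3}$. So (10) implies

$$\Big|\Gamma f(q)-F(q)\!\int f\varphi\Big|\le C\big(\lambda^{-1/12}\|f\|+\lambda^{1/12}\|f_\perp\|\big).\tag{11}$$

The incoming leg is handled by reciprocity. Let $v=2\kappa\,e^{\kappa\ell'+\Phi-\Phi_{\rm in}}\tilde G(\cdot,q')$, where $\Phi_{\rm in}$ is the value at the entry point. Let $F'$ be the quantity (9) for the reversed ray. Applied to the reversed ray, (11) says that on any collar

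$$v=F'\varphi+\mathcal E,\qquad\|\mathcal E\|=O(\lambda^{1/12}),\qquad\int\mathcal E\,\chi'\varphi=O(\lambda^{-1/12}),$$

where $\chi(s)$ is any fixed smooth function rising from 0 to 1 within the collar.

Beyond that collar we have exactly $v=\Gamma f$, with $f=(2\kappa)^{-1}e^\Phi[P,\chi]e^{-\Phi}v$. The computation (7), with $\vartheta=0$ and a cutoff in $s$, bounds $\|\nabla v\|+\lambda\|(1-\sigma)^{1/2}v\|$ by $C\lambda^{2/3}$ times the norm of $v$ on a slightly larger collar. Therefore $f=\chi'v+O(\lambda^{-1/6})$ in norm, and

$$\int f\varphi=F'+O(\lambda^{-1/12}),\qquad\|f\|=O(\lambda^{1/6}),\qquad\|f_\perp\|=O(\lambda^{1/12}).$$

By (10), $v=F'\varphi+O(\lambda^{-1/12})$ on a later collar. Repeating the step there gives a source $F'\chi'\varphi+O(\lambda^{-1/12})$. Then (11) yields $v(q)=F(q)F'+O(\lambda^{1/12})$. Together with (9) this is (4), and (I) is proved. Interior estimates on balls of radius $1/\lambda$ show that (3) and (4) may be differentiated once in each argument with the same relative errors.

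We now build the trace formula for $N$ obstacles. For an ordered pair $e=(i\to j)$, let $\Sigma_e$ be the perpendicular bisector of the shortest segment between $O_i$ and $O_j$. Choose a smooth function $\chi_e$ which rises from 0 on the side of $O_i$ to 1 on the side of $O_j$. It should do so within a zone $Z_e\subset\{\operatorname{dist}(q,\Sigma_e)\le\epsilon(1+|q|)\}$, and depend only on the polar angle outside a large disk containing the obstacles. Put $J_e=[P,\chi_e]$.

Let $e=(i\to j)$ and $e'=(j\to l)$, where $l=i$ is allowed. The no-eclipse condition provides a vector $b$ with $b\cdot(q-z)<0$ for all $z\in O_j$ and $q\in O_i\cup O_l$. We use it to define the sheet and the kernels $S_j^n$ of $O_j$. For small $\epsilon$, the zones $Z_e$ and $Z_{e'}$ recede linearly from $O_j'$, so $d_n\ge c(1+|q|+|q'|+|n|)$ on them. By (2), the operators

$$B^n_{e'e}=J_{e'}S_j^n:\ L^2(Z_e)\to L^2(Z_{e'})$$

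have smooth, exponentially decaying kernels. They are trace class and holomorphic for $\operatorname{Im}k>0$, and for $\operatorname{Im}k\ge\eta$

$$\|B^n_{e'e}\|_1\le C\lambda^Ce^{-c(1+|n|)\operatorname{Im}k}.\tag{12}$$

A *word* $w$ is a periodic sequence of contacts $(j_a,n_a)$ with $j_a\ne j_{a+1}$. Let $B_w$ be the product of the corresponding operators over one period. A contact with $n=0$ stands for a reflection. A contact with $n\neq0$ stands for a creeping arc, of orientation $\operatorname{sgn}n$, on which the ray turns by an angle between $2\pi(|n|-1)$ and $2\pi|n|$.

**(II)** *Words correspond one to one to the periodic GTD orbits that visit more than one obstacle. Let $L_w$ be the length of the orbit and $m_w$ its number of reflections. If it has no creeping arc and its monodromy matrix is $M_w$, then in any sector*

$$\operatorname{tr}B_w=\frac{(-1)^{m_w}e^{ikL_w}}{|\det(1-M_w)|^{1/2}}\,[1+O(|k|^{-1})].\tag{13}$$

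*If it has at least one creeping arc, then*

$$\operatorname{tr}B_w=t_w\,[1+O(|k|^{-1/4})],\qquad t_w=(-1)^{m_w}e^{ikL_w}\prod_{\rm arcs}\frac{DD'\,e^{-\int\alpha\,ds}}{\sqrt{8\pi\kappa R^{\rm eff}}}.\tag{14}$$

*Here $R^{\rm eff}$ is the effective radius [3] of the geometrical run from an arc to the next, that is, the transverse displacement at its end per unit initial angle.*

We first find the orbit. Let $I_a$ be the closed interval of directions from points of $O_{j_a}$ to points of $O_{j_{a+1}}$. For $u\in I_{a-1}$ and $u'\in I_a$ we have $u\cdot b>0>u'\cdot b$, so $u\ne u'$. If $n_a=0$, take as entry and exit point the point of $\partial O_{j_a}$ whose outer normal is along $u'-u$. Otherwise take the two points where the wall, oriented by $\operatorname{sgn}n_a$, has tangents $u$ and $u'$.

The directions from each exit point to the next entry point define a continuous map of $\prod I_a$ into itself. By Brouwer's theorem it has a fixed point, and this is a GTD orbit with word $w$. Its reflections are transversal and its arcs have positive length. Its segments miss the other obstacles by the no-eclipse condition. Conversely, every GTD orbit has a word, because $u\ne u'$ excludes turning angles that are multiples of $2\pi$.

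For decaying solutions $u,v$ of the Helmholtz equation, Green's identity gives

$$\int u\,J_ev=\int_{\Sigma_e}(v\,\partial_\perp u-u\,\partial_\perp v).$$

So $\operatorname{tr}B_w$ is an integral over one point $q_a$ on each successive line $\Sigma_e$, and it does not depend on the choice of the $\chi_e$. By (2), its integrand is at most $C\lambda^Ce^{-(\operatorname{Re}\kappa-\eta)\mathcal S}$, where $\mathcal S=\sum_ad_{n_a}(q_a,q_{a-1})$.

The function $\mathcal S$ is convex. For $d_0$ this is immediate from the definition. For $n\ne0$, the surface $X$ is a CAT(0) space, the lifted lines are geodesics, and the distance between two geodesics is convex [15]. The points where the orbit crosses the lines form a critical point of $\mathcal S$. In transverse displacements $y',y$, the Hessian of a contact there is

$$\frac{y'^2}{\ell'}+\frac{y^2}{\ell}\quad(n\ne0),\qquad\min_z\Big[\frac{(y'-z)^2}{\ell'}+\frac{(y-z)^2}{\ell}+\frac{2z^2}{\rho\cos\omega}\Big]\quad(n=0).$$

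Both forms are positive definite. Hence the orbit is unique, $\mathcal S$ has the nondegenerate global minimum $L_w$, and $\mathcal S$ grows linearly at infinity.

The complement of a small fixed neighborhood of the minimum contributes $O(e^{-c\lambda})|e^{ikL_w}|$. This is negligible, because creeping costs only $e^{-C\lambda^{1/3}}$. Inside the neighborhood we insert (3) and (4) and use Laplace's method. In a sector, the integral of the modulus is comparable with the leading term, so the relative errors of (I) carry over. The variation of $\int\alpha$ adds an error $O(\lambda^{-1/3})$, since its linear part integrates to zero.

A line crossed at angle $\omega_a$ supplies the measure $2\kappa\cos\omega_a\,dq_a$. With this measure the Gaussian kernels compose by multiplication of their ray matrices, which is the usual Van Vleck rule [13]. A closed chain of reflections gives (13). The kernel (4) is a product of two point source kernels, so each arc cuts the chain. Each run between two arcs then gives $(8\pi\kappa R^{\rm eff})^{-1/2}$, which proves (14).

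It remains to sum the orbits. Let $Q_{ij}$ be the operator with kernel $G_0$ from $\partial O_j$ to $\partial O_i$, and let $\tilde Q$ be the block diagonal part of $Q$. The quantum determinant is $\Delta(k)=\det(Q\tilde Q^{-1})$. By Ref. [16] it is holomorphic and nonzero for $\operatorname{Im}k>0$, and it satisfies

$$\operatorname{Tr}\Big[G-\sum_jG_{O_j}+(N-1)G_0\Big]=-\frac{d}{dE}\ln\Delta,\qquad\det\mathbf S=\frac{\overline{\Delta(\bar k)}}{\Delta(k)}\prod_j\det\mathbf S_j .$$

Here $G$ and $\mathbf S$ are the Green's function and scattering matrix of the whole system, and $\mathbf S_j$ belongs to $O_j$ alone. Away from the resonances of the single obstacles, the resonances are thus the zeros of $\Delta$.

Remove from the region $-\pi/2<\arg k<\pi$ all resonances of each single obstacle threaded by an arbitrary Aharonov–Bohm flux. Let $\mathcal D$ be the component of the remainder that contains the upper half plane. It is open, and by Rellich's uniqueness theorem it contains the positive real axis. Let $B$ be the block operator with entries $\sum_nB^n_{e'e}$. Write $B=B_G+B_D$, where $B_G$ has the entries $B^0_{e'e}$.

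**(III)** *Every $\operatorname{tr}B_w$ continues holomorphically to $\mathcal D$. Throughout $\mathcal D$ the cycle expansion converges to the quantum determinant:*

$$\Delta=\sum_{m\ge0}c_m,\qquad c_0=1,\qquad c_m=-\frac1m\sum_{r=1}^mc_{m-r}\sum_{|w|=r}\operatorname{tr}B_w .\tag{15}$$

*The inner sum runs over all sequences of $r$ contacts and converges absolutely. Moreover,*

$$\Delta=\Delta_G\Delta_D,\qquad\Delta_G=\det(1-B_G),\qquad\Delta_D=\det\big(1-(1-B_G)^{-1}B_D\big),\tag{16}$$

*where $\Delta_G$ is holomorphic and $\Delta_D$ is meromorphic in $\mathcal D$. For $\operatorname{Im}k\ge C\ln(2+|k|)$ the trace formula*

$$\ln\Delta=-\sum_p\sum_{r\ge1}\frac1r\operatorname{tr}B_p^r\tag{17}$$

*converges absolutely, with $p$ running over primitive cycles. Its geometrical cycles sum to $\ln\Delta_G$, and its creeping cycles sum to $\ln\Delta_D$.*

For the proof, let $\operatorname{Im}k>0$ at first. By (1), $\sum_nS_j^n=-G_0Q_{jj}^{-1}G_0$. Hence $B=B_1B_2$, where

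$$(B_2f)_j=-Q_{jj}^{-1}\sum_iG_0f_{i\to j}\big|_{\partial O_j},\qquad(B_1u)_{j\to l}=J_{j\to l}\,G_0u_j .$$

The operator $B_1$ is trace class and $B_2$ is bounded. The commutator identity $G_0J_eG_0=\chi_eG_0-G_0\chi_e$ gives $1-B_2B_1=\tilde Q^{-1}Q$. Therefore $\det(1-B)=\Delta$.

Equation (15) is the Plemelj–Smithies series of $\det(1-zB)$ at $z=1$. It converges because this determinant is entire in $z$ [17]. Equation (16) is the multiplicativity of Fredholm determinants. In the region stated for (17), the norms (12) sum to less than one. Expanding $\operatorname{tr}\ln(1-B)$ and $\operatorname{tr}\ln(1-B_G)$ into words then proves the last assertions.

To pass below the real axis we use exterior complex scaling [18]. Replace the polar radius $r$ by $r+\gamma u(r)$, where $u$ vanishes in the large disk, $0\le u'\le1$, and $u'=1$ far out. For real $\gamma\ge0$ this is a change of variables that fixes the obstacles and the $\chi_e$. It therefore changes no $\operatorname{tr}B_w$.

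Now take $\gamma$ in the first quadrant and $-\arg(1+\gamma)<\arg k<\pi-\arg(1+\gamma)$. Fourier analysis in $g$ decomposes the scaled $P$ on $X$ into scaled operators on the exterior of the obstacle, with flux in $[0,2\pi]$. Each of them is invertible unless $k$ is a resonance for that flux. By compactness of the flux interval, the inverse on $X$ is bounded, locally uniformly in $k\in\mathcal D$.

This inverse stays bounded after conjugation by $e^\psi$, if $\psi$ has small derivatives (the Combes–Thomas argument [14]). Its kernel therefore decays like $e^{-cd}$, and as before $S^n$ decays like $e^{-cd_n}$. The scaled $B^n_{e'e}$ are thus trace class with summable norms, and holomorphic in $k$ and $\gamma$. The traces are constant for real $\gamma$, hence for all $\gamma$. Since $\arg(1+\gamma)$ may be taken arbitrarily close to $\pi/2$, they continue to $\mathcal D$, and (15) and (16) continue with them. This proves (III).

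We note two consequences. First, (12)–(14) show that in a sector the finitely many terms of (17) with length at most $L$ give $\ln\Delta$ up to $O(e^{-L\operatorname{Im}k})$. The leading term is the one found in Ref. [10]. All later terms, including the creeping ones, now have proven asymptotics.

Second, creeping orbits are really present at nearly real frequencies. For every creeping word and every $\eta>0$,

$$\limsup_{\operatorname{Re}k\to\infty,\ \operatorname{Im}k=\eta}\big|\operatorname{tr}B_w/t_w\big|\ge1 .\tag{18}$$

Indeed, the bound on the integrand gives $|\operatorname{tr}B_w|\le C\lambda^C|e^{ikL_w}|$ for $\operatorname{Im}k\ge\eta$. The ratio in (18) is therefore holomorphic and $O(e^{C|k|^{1/3}})$ in this half plane, and its modulus is symmetric under $k\to-\bar k$. If (18) failed, the Phragmén–Lindelöf principle would make the ratio bounded. Poisson's formula would then keep its modulus below a constant less than one as $k\to i\infty$, contradicting (14).

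As an illustration we take circular disks of radius $a$. In polar coordinates,

$$\tilde G=\frac1{2\pi}\int_{-\infty}^\infty d\nu\,e^{i\nu(\phi-\phi')}K_\nu(\kappa r_>)\Big[I_{|\nu|}(\kappa r_<)-\frac{I_{|\nu|}(\kappa a)}{K_\nu(\kappa a)}K_\nu(\kappa r_<)\Big],$$

so every exact weight is an integral of Bessel functions. The points removed in the definition of $\mathcal D$ are the zeros of $H^{(1)}_\nu(ka)$ with real $\nu$. By their known asymptotics [19], $\mathcal D$ reaches down to $\operatorname{Im}ka\approx-1.6(\operatorname{Re}ka)^{1/3}$ at high frequency.

For two equal disks, the $A_1$ determinant is obtained by averaging the traces over the four symmetries. The proof of (II) applies equally to orbits that close up to a symmetry. With one creeping arc, there are two such cycles for each number $m_b$ of reflections and each $|n|\geq1$. These are the cycles of Table I of Ref. [3], with $|n|-1$ extra windings. With geometrical and creeping lengths $L_b^G$ and $L_b^D$, formula (14) becomes

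$$t_b=(-1)^{m_b}\,\frac{e^{i\pi/12}a^{1/3}}{2^{5/6}\sqrt\pi\,\mathrm{Ai}'(-a_1)^2}\;\frac{e^{ik(L_b^G+L_b^D)-\alpha L_b^D}}{k^{1/6}\sqrt{R_b^{\rm eff}}}.$$

The Airy integral of Ref. [3] is $\pi3^{-1/3}\mathrm{Ai}(-3^{-1/3}x)$. After this conversion, $t_b$ is precisely the $l=1$ term of their Eq. (19). Their determinant thus consists of leading approximations to terms of the exact series (15). Equation (16) also explains why their two factors cannot be used separately: $\Delta_D$ has a pole at each zero of $\Delta_G$ that is not a resonance.

The identities (15) and (16) hold at the resonances, but the error bounds (13) and (14) are proved only in sectors and for each fixed orbit. Near the real axis we have only the lower bound (18). In particular, we give no error bound for resonances computed from the leading GTD weights alone. The higher creeping modes are contained in the exact weights but lie below the error in (14), and we do not claim that the exponent $1/4$ is optimal.

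---

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] P. Cvitanović and B. Eckhardt, Phys. Rev. Lett. **63**, 823 (1989).

[3] G. Vattay, A. Wirzba and P. E. Rosenqvist, Phys. Rev. Lett. **73**, 2304 (1994). Equation and table numbers refer to chao-dyn/9401007.

[4] J. B. Keller, J. Opt. Soc. Am. **52**, 116 (1962); B. R. Levy and J. B. Keller, Comm. Pure Appl. Math. **12**, 159 (1959).

[5] P. E. Rosenqvist, G. Vattay and A. Wirzba, chao-dyn/9602010.

[6] A. Wirzba, Phys. Rep. **309**, 1 (1999); A. Wirzba and M. Henseler, chao-dyn/9702004.

[7] V. B. Philippov and A. B. Zayaev, J. Soviet Math. **32**, 134 (1986); A. B. Zayaev, Zap. Nauchn. Sem. LOMI **148**, 79 (1985); G. Lebeau, Comm. Partial Differential Equations **9**, 1437 (1984).

[8] P. Hsu, SIAM J. Math. Anal. **20**, 1109 (1989); N. Ikeda and S. Kusuoka, Lecture Notes in Math. **1322**, 37 (1988); T. Hargé, *Diffraction pour l'équation de la chaleur*, Duke Math. J.

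[9] M. Ikawa, J. Math. Kyoto Univ. **23**, 127 (1983); C. Gérard, Mém. Soc. Math. France **31** (1988); A. Iantchenko, math/0702022.

[10] Y.-L. Fang and A. Strohmaier, arXiv:2104.01017.

[11] F. G. Friedlander, *Sound Pulses* (Cambridge University Press, 1958).

[12] V. A. Fock, *Electromagnetic Diffraction and Propagation Problems* (Pergamon, 1965).

[13] E. B. Bogomolny, Nonlinearity **5**, 805 (1992).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] S. B. Alexander, I. D. Berg and R. L. Bishop, Trans. Amer. Math. Soc. **339**, 703 (1993); M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature* (Springer, 1999), Chap. II.2.

[16] F. Hanisch, A. Strohmaier and A. Waters, arXiv:2002.07291.

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005).

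[18] J. Sjöstrand and M. Zworski, J. Amer. Math. Soc. **4**, 729 (1991).

[19] F. W. J. Olver, Phil. Trans. R. Soc. London A **247**, 328 (1954).
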